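\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=red]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Sel}{Sel}
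\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}

\title[Tate--Shafarevich groups over fields of small degree]
{Elements of order $p$ in Tate--Shafarevich groups of elliptic curves over number fields of degree $O(\sqrt{p}\log p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
For every prime $p\geq 5$ we find an elliptic curve, over a number field of degree at most $30\sqrt{p}\log p$, whose Tate--Shafarevich group has an element of order $p$. Earlier constructions required a degree at least linear in $p$. The curves have complex multiplication, and a positive proportion of their quadratic twists have this property.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every prime $p$ is expected to be the order of an element of $\Sha(E/\Q)$ for some elliptic curve $E$ over $\Q$; see for instance the heuristics of Delaunay \cite{Del}. For $p=2,3,5,7,13$ the $p$-torsion of $\Sha(E/\Q)$ can even be arbitrarily large, by work of Cassels \cite{Ca6}, Kramer \cite{Kr}, Fisher \cite{Fi}, Matsuno \cite{Ma1} and others. However, it is not known that infinitely many primes occur (cf.\ the introduction of \cite{FF}). One can measure progress on this problem by the quantity
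\[
\delta(p):=\min\big\{\,[F:\Q]\ :\ \Sha(E/F)[p]\neq 0 \text{ for some elliptic curve } E/F\,\big\},
\]
which conjecturally equals $1$.

Kloosterman \cite{Kl}, building on his work with Schaefer \cite{KlS}, showed that $\Sha(E/F)[p]$ is unbounded over fields whose degree is bounded in terms of $p$. Clark \cite{Cl} obtained this with degree at most $p^5$. Matsuno \cite{Ma2} and Clark and Sharif \cite{ClS} obtained it with degree $p$, so that $\delta(p)\leq p$.

Bhargava, Klagsbrun, Lemke Oliver and Shnidman conjecture that, for any $E/F$ and any $N\geq 2$, a positive proportion of the quadratic twists of $E$ have an element of order $N$ in their Tate--Shafarevich group \cite[Conjecture 1.1]{BKLS2}. For $N=p$ they prove this for certain curves over fields of degree at most $4p+4$ \cite[Corollary 1.6]{BKLS2}. They also treat curves with complex multiplication by an order whose conductor is divisible by $p$, over fields containing the corresponding ring class field \cite[Theorem 1.10]{BKLS2}. In all of these works the degree bound is at least linear in $p$, and to our knowledge it has been open whether $\delta(p)=o(p)$.

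In this article we prove that $\delta(p)\ll \sqrt{p}\log p$. We use curves with complex multiplication by the maximal order of an imaginary quadratic field $K$ in which $3$ and $p$ both ramify. Such a curve has isogenies of degrees $3$ and $p$ over its field of moduli, whose degree is only the class number of $K$. Over a field containing $K$, descent by these isogenies forces no Selmer classes (cf.\ \cite[Theorem 2.7]{BKLS1}). The field of moduli, on the other hand, has real places. We show that complex conjugation acts on the two kernels by the same sign at exactly half of them. A quadratic twist with suitable signs then has a large Selmer group for the isogeny of degree $p$, while the isogeny of degree $3$ remains balanced.

The idea of enlarging a Selmer group with one isogeny and bounding the rank with another is taken from \cite{Kl} and \cite{BKLS2}, and our bound for the rank is the main theorem of \cite{BKLS1}. Real places were already used to adjust a single $3$-isogeny in \cite[Theorem 2.6]{BKLS1}. The isogeny between a CM curve and its twist by $K$, which lets us avoid any computation at the places above $3$ and $p$, is classical; see Gross \cite{Gr}. For CM curves over real fields see also \cite{BCS}.

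Two limitations should be stated. We do not settle the problem over $\Q$, or over fields of bounded degree. Also, unlike \cite{Kl}, \cite{Ma2} and \cite{ClS}, we do not make the $p$-rank unbounded in a fixed degree: our lower bound for the $p$-rank is proportional to the degree.

\subsection{Main results}

Let $d$ be a squarefree positive integer such that
\begin{equation}\label{condition-d}
\text{$d$ is divisible by $3$ and by a prime $q\equiv 11 \pmod{12}$.}
\end{equation}
Let $K=\Q(\sqrt{-d})$, with ring of integers $\cO$ and class number $h$, and let $t$ be the number of primes that ramify in $K$. Then $t\geq 3$, because $2$ ramifies when $d=3q$. The field of moduli $F_0=\Q(j(\cO))$ has degree $h$. We consider a number field $F$ such that
\begin{equation}\label{condition-F}
\text{$[F:F_0]=n$, and every real place of $F_0$ splits completely in $F$.}
\end{equation}
The case $F=F_0$ is allowed. For an elliptic curve $E/F$ and $s\in F^\times/F^{\times 2}$, we write $E_s$ for the quadratic twist. Twists are ordered by height, as in Section \ref{Notation}.

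\begin{theorem*}[Theorem \ref{main}]
Let $E/F$ be an elliptic curve with $j(E)=j(\cO)$. Let $N>1$ be a divisor of $d$ that is prime to $6$ and has $\omega\leq t-2$ prime factors, and put $m=2^{t-\omega-1}n$. Then, for a positive proportion of $s\in F^\times/F^{\times 2}$, the group $E_s(F)$ is finite and
\[
\Sha(E_s/F)\ \text{ contains a subgroup isomorphic to }\ (\Z/N\Z)^{m}.
\]
\end{theorem*}

In particular, Conjecture 1.1 of \cite{BKLS2} holds for these curves over their field of moduli, for every prime $p\geq 5$ dividing $d$. Taking $d=\operatorname{lcm}(66,N)$, we obtain the following.

\begin{corollary*}[Corollary \ref{degree-bound}]
Let $N>1$ be squarefree and prime to $6$, and let $n\geq 1$. There are a number field $F$ with
\[
[F:\Q]\leq 30\,n\,\sqrt{N}\log N
\]
and an elliptic curve $E/F$ such that $\Sha(E_s/F)$ contains $(\Z/N\Z)^{2n}$ for a positive proportion of $s\in F^\times/F^{\times2}$. In particular, $\delta(p)\leq 30\sqrt{p}\log p$ for every prime $p\geq 5$.
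\end{corollary*}

Finally, we show that the exponent $1/2$ is the best that can be obtained from Selmer ratios of $p$-isogenies between curves with complex multiplication (cf.\ Proposition \ref{limit}).

\subsection{Outline of the paper}

Section \ref{Selmer ratios} recalls the Selmer ratio of an isogeny and the two global theorems about it that we use, and turns them into a criterion for a Tate--Shafarevich group to be large. Section \ref{CM ratios} studies the local Selmer ratios of the isogenies attached to the ramified primes of $K$. In Section \ref{Sha section} we choose the twists, prove the theorem and its corollary, and discuss the exponent.

\section{Selmer ratios}\label{Selmer ratios}

This section contains the material that does not involve complex multiplication. After setting up notation, we list the formal properties of local Selmer ratios in Section \ref{local ratios}. We quote the global results in Section \ref{global results} and combine them in Section \ref{criterion section}.

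\subsection{Notation}\label{Notation}

Let $F$ be a number field with absolute Galois group $G_F$. For a place $v$ of $F$, we normalize $\|\cdot\|_v$ so that multiplication by $a\in F_v^\times$ scales Haar measure on $F_v$ by $\|a\|_v$. Thus $\prod_v\|a\|_v=1$ for $a\in F^\times$.

For $s\in F^\times/F^{\times2}$, let $\chi_s:G_F\to\{\pm1\}$ be the character of $F(\sqrt{s})/F$. The twist $E_s$ of an elliptic curve $E/F$ comes with an isomorphism $\iota_s:E_s\to E$ over $\overline{F}$ such that
\begin{equation}\label{twist}
\sigma(\iota_s)=\chi_s(\sigma)\,\iota_s\qquad(\sigma\in G_F).
\end{equation}
Through these isomorphisms, an $F$-isogeny $\phi:E\to E'$ induces an $F$-isogeny $\phi_s:E_s\to E'_s$. We denote the dual isogeny by $\hat\phi$. The Selmer group of $\phi$ sits in the exact sequence
\begin{equation}\label{descent}
0\to E'(F)/\phi E(F)\to \Sel_\phi(E)\to \Sha(E/F)[\phi]\to 0.
\end{equation}

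Following \cite{BKLS1}, the height of $s$ is the product of the norms of the primes at which $s$ has odd valuation. Averages and proportions refer to the ordering by height, and a lower bound for a proportion means a lower bound for the limit inferior. By a \emph{local family} we mean a set
\[
\Sigma=\{s\in F^\times/F^{\times2}\ :\ s\equiv s_v \bmod F_v^{\times 2}\ \text{ for all } v\in S\},
\]
where $S$ is a finite set of places and the $s_v\in F_v^\times$ are given. A local family is nonempty by weak approximation, and it has positive density (cf.\ \cite[\S 2]{BKLS2}).

\subsection{Local Selmer ratios}\label{local ratios}

\begin{defi}
The local Selmer ratio of an $F$-isogeny $\phi:E\to E'$ at a place $v$ is
\[
c_v(\phi):=\frac{\#\big(E'(F_v)/\phi E(F_v)\big)}{\#E(F_v)[\phi]}.
\]
\end{defi}

Note that $c_v(\phi_s)$ depends only on the class of $s$ in $F_v^\times/F_v^{\times2}$. The following facts are standard.

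\begin{lem}\label{formal}
Let $\phi:E\to E'$ and $\lambda:E'\to E''$ be $F$-isogenies.
\begin{enumerate}[(i)]
\item We have $c_v(\lambda\circ\phi)=c_v(\lambda)\,c_v(\phi)$, and $\ord_\ell c_v(\phi)=0$ for every prime $\ell\nmid\deg\phi$.
\item If $\alpha$ is a nonzero $F$-endomorphism of $E$ acting on the Lie algebra by $a\in F^\times$, then $c_v(\alpha)=\|a\|_v^{-1}$.
\item If $v$ is a finite place of good reduction and $v\nmid\deg\phi$, then $c_v(\phi)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (i) follows from the kernel--cokernel sequence of a composite. The second holds because $\deg \phi$ kills both the kernel and the cokernel of $\phi$.

For (ii), let $\mu$ be the Haar measure on the compact group $E(F_v)$ defined by an invariant differential. By change of variables,
\[
\mu\big(\alpha E(F_v)\big)=\frac{\|a\|_v}{\#E(F_v)[\alpha]}\,\mu\big(E(F_v)\big).
\]
The left-hand side is also $\mu(E(F_v))$ divided by the index of $\alpha E(F_v)$, which gives (ii).

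In case (iii), $\phi$ induces an isomorphism of formal groups. Hence $c_v(\phi)$ is the ratio of the numbers of points of $E'$ and $E$ over the residue field. These numbers are equal, since the reductions are isogenous.
\end{proof}

By (iii), the global Selmer ratio $c(\phi):=\prod_v c_v(\phi)$ is a finite product.

\subsection{Two global theorems}\label{global results}

The first result is the formula of Cassels \cite{Ca8}; see also \cite[Theorem 8.7.9]{NSW}.

\begin{thm}\label{Cassels}
For every $F$-isogeny $\phi:E\to E'$,
\[
\frac{\#\Sel_\phi(E)}{\#\Sel_{\hat\phi}(E')}=c(\phi)\cdot\frac{\#E(F)[\phi]}{\#E'(F)[\hat\phi]}.
\]
\end{thm}

The second is a special case of \cite[Theorem 2.1]{BKLS1}, which holds over any number field.

\begin{thm}\label{average}
Let $\phi:E\to E'$ be an $F$-isogeny of degree $3$, and let $\Sigma$ be a local family on which $c(\phi_s)$ takes a constant value $c$. Then the average of $\#\Sel_{\phi_s}(E_s)$ over $s\in\Sigma$ is $1+c$.
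\end{thm}

\subsection{A criterion for large Tate--Shafarevich groups}\label{criterion section}

The next statement is a variant of the argument in \cite[\S 2]{BKLS2} that treats several primes at once.

\begin{prop}\label{criterion}
Let $N$ be squarefree and prime to $6$, and let $m\geq 1$. Suppose that for each prime $\ell\mid 3N$ we are given an $F$-isogeny $\phi_\ell:E\to E^{\ell}$ of degree $\ell$. Let $\Sigma$ be a local family such that, for all $s\in \Sigma$,
\[
c(\phi_{3,s})=1\qquad\text{and}\qquad c(\phi_{p,s})\geq p^m\quad\text{for every prime } p\mid N.
\]
Then, for at least half of the $s\in\Sigma$, the group $E_s(F)$ is finite and $\Sha(E_s/F)$ contains $(\Z/N\Z)^m$.
\end{prop}

\begin{proof}
Let $A/F$ be an elliptic curve and $\ell$ an odd prime. If $A_s(F)$ has a point of order $\ell$, then $\chi_s$ is a subrepresentation of $A[\ell]$, and this happens for at most two classes $s$. After discarding finitely many $s\in\Sigma$, which affects neither averages nor proportions, we may therefore assume that
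\begin{equation}\label{no-torsion}
E_s(F)[\ell]=E^\ell_s(F)[\ell]=0\qquad\text{for every prime }\ell\mid 3N.
\end{equation}

By Theorem \ref{average}, the average of $\#\Sel_{\phi_{3,s}}(E_s)$ over $\Sigma$ is $2$. This order is a power of $3$, so it equals $1$ for at least half of the $s\in\Sigma$. Fix such an $s$. Theorem \ref{Cassels} and \eqref{no-torsion} show that the Selmer group of $\hat\phi_{3,s}$ is trivial as well. By \eqref{descent}, both $\phi_{3,s}$ and $\hat\phi_{3,s}$ are then surjective on $F$-points. Hence $E_s(F)=3E_s(F)$, and $E_s(F)$ is finite by the Mordell--Weil theorem.

Now let $p\mid N$. The group $E^p_s(F)$ is also finite, and its order is prime to $p$ by \eqref{no-torsion}. The first term of \eqref{descent} for $\phi_{p,s}$ is killed by $p$, so it vanishes. Using Theorem \ref{Cassels} and \eqref{no-torsion} again, we get
\[
\#\Sha(E_s/F)[\phi_{p,s}]=\#\Sel_{\phi_{p,s}}(E_s)\geq c(\phi_{p,s})\geq p^m .
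\]
The group on the left is killed by $p$, so it contains $(\Z/p\Z)^m$. This holds for every $p\mid N$, and the proposition follows.
\end{proof}

\section{Selmer ratios of curves with complex multiplication}\label{CM ratios}

We now study the isogenies attached to the ramified primes of an imaginary quadratic field. Their local Selmer ratios have a symmetry, proved in Section \ref{symmetry section}, which gives enough control at the complex places and at the places dividing the degree. The remaining finite places contribute nothing (cf.\ Section \ref{finite places}). The real places are treated in Sections \ref{real places} and \ref{genus section}.

\subsection{The ramified isogenies and their symmetry}\label{symmetry section}

Let $d>3$ be squarefree, let $K=\Q(\sqrt{-d})\subset\overline{F}$, and let $\cO$ be its ring of integers, so that $\cO^\times=\{\pm1\}$. Let $E/F$ be an elliptic curve with $\End(E_{\overline F})\simeq \cO$. For $a\in\cO$ we write $[a]$ for the endomorphism acting on the Lie algebra by $a$. Then $\sigma([a])=[\sigma a]$ for $\sigma\in G_F$.

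Let $\ell$ be an odd prime dividing $d$, and let $\fl$ be the prime of $\cO$ above it. Since $\fl=\overline{\fl}$, the subgroup $E[\fl]$ of order $\ell$ is stable under $G_F$. We obtain an $F$-isogeny
\[
\phi_\ell:E\to E^\ell:=E/E[\fl]
\]
of degree $\ell$. For a place $v$ of $F$ and $s\in F^\times/F^{\times2}$ we put
\[
e_{\ell,v}(s):=2\ord_\ell c_v(\phi_{\ell,s})+\ord_\ell\|\ell\|_v .
\]
Both $c_v(\phi_{\ell,s})$ and $\|\ell\|_v$ are powers of $\ell$, and the product formula gives
\begin{equation}\label{sum-e}
2\ord_\ell c(\phi_{\ell,s})=\sum_v e_{\ell,v}(s).
\end{equation}

\begin{prop}\label{symmetry}
For every place $v$ and every $s$ we have $e_{\ell,v}(-ds)=-e_{\ell,v}(s)$. In particular, if $-d$ is a square in $F_v$, then $e_{\ell,v}(s)=0$ for all $s$.
\end{prop}

\begin{proof}
The endomorphism $\theta=[\sqrt{-d}\,]$ satisfies $\sigma(\theta)=\chi_{-d}(\sigma)\,\theta$. By \eqref{twist}, the isogeny
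\[
\psi_s:=\iota_{-ds}^{-1}\circ\theta\circ\iota_s\ :\ E_s\to E_{-ds}
\]
is therefore defined over $F$. It has degree $d$, and $\psi_{-ds}\circ\psi_s$ is multiplication by $-d$ on $E_s$.

Since $\sqrt{-d}\in\fl$, we can write $\psi_s=\lambda\circ\phi_{\ell,s}$ with an $F$-isogeny $\lambda$ of degree $d/\ell$. This degree is prime to $\ell$, so $\ord_\ell c_v(\psi_s)=\ord_\ell c_v(\phi_{\ell,s})$ by Lemma \ref{formal}(i). The same holds for $-ds$. Hence, by Lemma \ref{formal}(i) and (ii),
\[
\ord_\ell c_v(\phi_{\ell,s})+\ord_\ell c_v(\phi_{\ell,-ds})=-\ord_\ell\|d\|_v=-\ord_\ell\|\ell\|_v .
\]
This is the first assertion. The second follows because $e_{\ell,v}(s)$ depends only on the class of $s$ in $F_v^\times/F_v^{\times2}$.
\end{proof}

\subsection{Finite places}\label{finite places}

\begin{prop}\label{away}
If $v$ is a finite place not dividing $\ell$, then $e_{\ell,v}(s)=0$ for all $s$.
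\end{prop}

\begin{proof}
We must show that $c_v(\phi_{\ell,s})=1$. If $E_s$ has good reduction at $v$, this is Lemma \ref{formal}(iii).

Otherwise, the image $I$ of an inertia group at $v$ in $\mathrm{GL}(V_\ell E_s)$ is nontrivial, by the criterion of N\'eron--Ogg--Shafarevich. It lies in $\mathrm{SL}(V_\ell E_s)$, as the $\ell$-adic cyclotomic character is unramified at $v$. Over $F_vK$ the complex multiplication is defined, and by \cite[Theorem 6]{ST} inertia acts there through the roots of unity of $K$, that is, through $\{\pm1\}$. Thus $I$ has order $2$ or $4$. It therefore contains an element of order $2$, and the only such element of $\mathrm{SL}_2(\Q_\ell)$ is $-1$.

The same element of inertia acts as $-1$ on $V_\ell E^\ell_s\simeq V_\ell E_s$. Since $\ell$ is odd, neither $E_s(F_v)$ nor $E^\ell_s(F_v)$ has a point of order $\ell$. In particular $\phi_{\ell,s}$ is injective on $F_v$-points. By Lemma \ref{formal}(ii), the kernel and cokernel of multiplication by $\ell$ on $E^\ell_s(F_v)$ have the same order, so this map is surjective. As it equals $\phi_{\ell,s}\circ\hat\phi_{\ell,s}$, the map $\phi_{\ell,s}$ is surjective on $F_v$-points too.
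\end{proof}

\subsection{Real places}\label{real places}

Let $v$ be a real place of $F$. Complex conjugation at $v$ acts on the cyclic group $\ker\phi_{\ell,s}$ by a sign, which we denote by $\varepsilon_{\ell,v}(s)$. From \eqref{twist} we have
\begin{equation}\label{sign-twist}
\varepsilon_{\ell,v}(s)=\sgn_v(s)\,\varepsilon_{\ell,v}(1).
\end{equation}

\begin{prop}\label{real}
Let $v$ be a real place of $F$.
\begin{enumerate}[(i)]
\item We have $e_{\ell,v}(s)=-\varepsilon_{\ell,v}(s)$.
\item Suppose that the embedding $v$ sends $j(E)$ to $j(\fa)$, where $\fa$ is an ideal of $\cO$ with $\fa=\overline{\fa}$. If $\ell$ and $\ell'$ are odd primes dividing $d$, lying below $\fl$ and $\fl'$, then
\[
\varepsilon_{\ell,v}(s)\,\varepsilon_{\ell',v}(s)=(-1)^{\ord_{\fl}\fa\,+\,\ord_{\fl'}\fa}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The group $E^\ell_s(\R)$ is isomorphic to $\R/\Z$ or to $\R/\Z\times\Z/2\Z$. It is $\ell$-divisible, so $\phi_{\ell,s}$ is surjective on real points. Hence $c_v(\phi_{\ell,s})$ is $\ell^{-1}$ if $\varepsilon_{\ell,v}(s)=1$, and is $1$ otherwise. Since $\|\ell\|_v=\ell$, this proves (i).

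For (ii), the lattice $\fa\subset\C$ is stable under complex conjugation. The Weierstrass parametrization therefore identifies $\C/\fa$ with $A(\C)$, for an elliptic curve $A$ over $\R$, compatibly with conjugation. The curve $E_s$ over $F_v=\R$ has the same $j$-invariant as $A$, and its automorphism group is $\{\pm1\}$. So it is isomorphic to $A$ or to the quadratic twist of $A$. Twisting changes both signs, and we may compute their product on $A$.

The ideal $\fl$ is stable under both automorphisms of $\cO$, so $\ker\phi_{\ell,s}$ corresponds to $\fl^{-1}\fa/\fa$ under any such isomorphism. Put $k=\ord_\fl\fa$. Then
\[
\fl^{-1}\fa/\fa\ \simeq\ \fl^{k-1}\cO_\fl/\fl^{k}\cO_\fl ,
\]
compatibly with conjugation. As $\sqrt{-d}$ is a uniformizer at $\fl$, the right-hand side is the $\FF_\ell$-line spanned by $(\sqrt{-d}\,)^{k-1}$. Conjugation acts on it by $(-1)^{k-1}$. Multiplying by the corresponding sign for $\ell'$ gives (ii).
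\end{proof}

\subsection{Genus theory}\label{genus section}

From now on we assume that $d$ and $F$ satisfy \eqref{condition-d} and \eqref{condition-F}, and that $j(E)=j(\cO)$. Let $\mathcal{R}$ be the set of the $t$ primes that ramify in $K$. For $T\subset\mathcal{R}$, let $\fa_T$ be the product of the primes of $\cO$ above the elements of $T$, so that $\fa_T=\overline{\fa}_T$. We use the following classical facts (cf.\ \cite{Cox}).
\begin{enumerate}[(G1)]
\item The map $[\fa]\mapsto j(\fa)$ is a bijection from $\Cl(K)$ to the set of conjugates of $j(\cO)$ over $\Q$, and $\overline{j(\fa)}=j(\overline{\fa})$. Hence the real places of $F_0$ correspond bijectively to the classes in $\Cl(K)[2]$.
\item The map $T\mapsto[\fa_T]$ is a two-to-one surjection from the set of subsets of $\mathcal{R}$ onto $\Cl(K)[2]$.
\item The field $H=K(j(\cO))$ is the Hilbert class field of $K$. It contains $\sqrt{-q}$ for every prime $q\equiv3\pmod 4$ dividing $d$.
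\end{enumerate}

\begin{lem}\label{three}
If $v$ is a place of $F$ above $3$, then $-d$ is a square in $F_v$.
\end{lem}

\begin{proof}
View $H$ inside $\C$. The number $j(\cO)$ is real and $[H:F_0]=2$, so $F_0=H\cap\R$. Let $q$ be as in \eqref{condition-d}. By (G3), the real number $\sqrt{-d}/\sqrt{-q}$ lies in $H$, so $d/q$ is a square in $F_0$. Also $-q\equiv1\pmod 3$ is a square in $\Q_3$. Hence $-d=(-q)(d/q)$ is a square in $F_v$.
\end{proof}

Let $N>1$ be a divisor of $d$ that is prime to $6$, and let $\omega$ be the number of its prime factors. We define the \emph{type} of a real place $v$ of $F$ to be
\[
\tau(v)=(\tau_p(v))_{p\mid N}\in\{\pm1\}^{\omega},\qquad \tau_p(v):=\varepsilon_{3,v}(s)\,\varepsilon_{p,v}(s).
\]
By \eqref{sign-twist}, it does not depend on $s$.

\begin{lem}\label{types}
Every element of $\{\pm1\}^\omega$ is the type of exactly $2^{t-\omega-1}n$ real places of $F$.
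\end{lem}

\begin{proof}
Suppose that $v$ lies above the real place of $F_0$ corresponding to $[\fa_T]$. By Proposition \ref{real}(ii), $\tau_p(v)=1$ if $T$ contains both or neither of $3$ and $p$, and $\tau_p(v)=-1$ otherwise. So a subset $T$ of a given type is obtained by choosing its intersection with $\mathcal{R}\setminus\{p: p\mid N\}$ arbitrarily, after which the rest of $T$ is determined. Thus each type arises from $2^{t-\omega}$ subsets. By (G1) and (G2) these account for $2^{t-\omega-1}$ real places of $F_0$, and by \eqref{condition-F} there are $n$ real places of $F$ above each of them.
\end{proof}

\section{Tate--Shafarevich groups of the twists}\label{Sha section}

Here we assemble the local computations. We construct a local family to which Proposition \ref{criterion} applies, and then bound the degree of the field. The last subsection explains why the exponent $1/2$ appears.

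\subsection{A choice of signs}

We keep the notation and assumptions of Section \ref{genus section}, and we put $m=2^{t-\omega-1}n$.

\begin{prop}\label{family}
Assume that $\omega\leq t-2$. There is a local family $\Sigma$ such that, for all $s\in\Sigma$,
\[
c(\phi_{3,s})=1\qquad\text{and}\qquad c(\phi_{p,s})\geq p^m\quad\text{for every prime }p\mid N.
\]
\end{prop}

\begin{proof}
Let $\ell$ be a prime dividing $3N$. Complex places contribute nothing to \eqref{sum-e}, by Proposition \ref{symmetry}. Together with Propositions \ref{away} and \ref{real}(i), this gives
\begin{equation}\label{ratio-formula}
2\ord_\ell c(\phi_{\ell,s})=\sum_{v\mid\ell}e_{\ell,v}(s)-\sum_{v\text{ real}}\varepsilon_{\ell,v}(s).
\end{equation}

By Lemma \ref{types} there are $m$ real places of each type, and $m$ is even because $\omega\leq t-2$. We assign a sign $\eta_v$ to each real place as follows:
\begin{itemize}
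\item $\eta_v=-1$ at the places of type $(1,\dots,1)$;
\item $\eta_v=+1$ at the places of type $(-1,\dots,-1)$;
\item for every other type, $\eta_v=+1$ at half of the places of that type and $\eta_v=-1$ at the other half.
\end{itemize}
The types of the third kind contribute $0$ to each of the sums below, and we find
\begin{equation}\label{sign-sums}
\sum_{v\text{ real}}\eta_v=0,\qquad \sum_{v\text{ real}}\eta_v\,\tau_p(v)=-2m\quad\text{for every prime }p\mid N.
\end{equation}

We define $\Sigma$ by conditions at the real places and at the places dividing $N$. At a real place $v$ we take $s_v=\eta_v\,\varepsilon_{3,v}(1)$. At a place $v$ above a prime $p\mid N$ we take $s_v\in\{1,-d\}$ with $e_{p,v}(s_v)\geq0$, which is possible by Proposition \ref{symmetry}.

Let $s\in\Sigma$. By \eqref{sign-twist}, at every real place we have $\varepsilon_{3,v}(s)=\eta_v$, and hence $\varepsilon_{p,v}(s)=\eta_v\,\tau_p(v)$. For $\ell=3$, the first sum in \eqref{ratio-formula} vanishes by Lemma \ref{three} and Proposition \ref{symmetry}, and the second vanishes by \eqref{sign-sums}. For $\ell=p$ dividing $N$, the first sum is nonnegative and the second is $-2m$. Since $c(\phi_{\ell,s})$ is a power of $\ell$, the proposition follows.
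\end{proof}

\subsection{Elements of order $N$}

\begin{thm}\label{main}
Let $d$ and $F$ satisfy \eqref{condition-d} and \eqref{condition-F}, and let $E/F$ be an elliptic curve with $j(E)=j(\cO)$. Let $N>1$ be a divisor of $d$ that is prime to $6$ and has $\omega\leq t-2$ prime factors, and put $m=2^{t-\omega-1}n$. Then, for a positive proportion of $s\in F^\times/F^{\times2}$, the group $E_s(F)$ is finite and $\Sha(E_s/F)$ contains a subgroup isomorphic to $(\Z/N\Z)^m$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the local family of Proposition \ref{family}. By Proposition \ref{criterion}, the conclusion holds for at least half of the $s\in\Sigma$, and $\Sigma$ has positive density.
\end{proof}

\begin{rem}
The smallest case is $d=33$ and $N=11$. Here $t=3$, $h=4$ and $F_0=\Q(\sqrt3,\sqrt{11})$. A positive proportion of the twists over this quartic field have rank $0$ and a subgroup $(\Z/11\Z)^2$ in their Tate--Shafarevich group.
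\end{rem}

\begin{cor}\label{degree-bound}
Let $N>1$ be squarefree and prime to $6$, and let $n\geq1$. There are a number field $F$ with $[F:\Q]\leq 30\,n\sqrt N\log N$ and an elliptic curve $E/F$ such that $\Sha(E_s/F)$ contains $(\Z/N\Z)^{2n}$ for a positive proportion of $s\in F^\times/F^{\times2}$. In particular, $\delta(p)\leq30\sqrt p\log p$ for every prime $p\geq5$.
\end{cor}

\begin{proof}
Take $d=\operatorname{lcm}(66,N)$. It is squarefree and satisfies \eqref{condition-d} with $q=11$. The primes $2$ and $3$ ramify in $K$ and do not divide $N$, so $\omega\leq t-2$ and $m\geq 2n$.

Choose a prime $r\equiv1\pmod{2n}$ that is unramified in $F_0$, and let $M$ be the subfield of degree $n$ of $\Q(\mu_r)$. It is totally real and totally ramified at $r$. Hence $F=F_0M$ satisfies \eqref{condition-F} and has degree $nh$. Theorem \ref{main} applies to any elliptic curve over $F$ with $j$-invariant $j(\cO)$.

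It remains to bound $h$. The discriminant of $K$ is $-D$, with $D=4d\leq264N$. Let $\chi$ be the character of $K$. In the series $L(1,\chi)=\sum\chi(k)/k$, the terms with $k\leq D$ contribute at most $1+\log D$. The remaining terms contribute at most $1$, by partial summation. The class number formula gives
\[
h=\frac{\sqrt D}{\pi}L(1,\chi)\leq\frac{\sqrt{264N}}{\pi}\big(\log N+\log 264+2\big).
\]
We have $\sqrt{264}/\pi<5.18$. Since $N\geq5$, we also have $\log264+2<4.71\log N$. Therefore $h<30\sqrt N\log N$.
\end{proof}

\subsection{The exponent $1/2$}

We finish by showing that Selmer ratios of $p$-isogenies between curves with complex multiplication cannot give a smaller exponent. In this subsection $F$ and $E$ are no longer subject to the earlier assumptions. For $p=3$ the argument is close to that for \cite[Theorem 2.7]{BKLS1}.

\begin{prop}\label{limit}
Let $\phi:E\to E'$ be an isogeny of prime degree $p$ over a number field $F$, and suppose that $E_{\overline F}$ has complex multiplication. If $c(\phi)\neq1$, then $[F:\Q]\gg_\epsilon p^{1/2-\epsilon}$ for every $\epsilon>0$.
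\end{prop}

\begin{proof}
Let $R$ and $R'$ be the endomorphism rings of $E_{\overline F}$ and $E'_{\overline F}$. They are orders in the same imaginary quadratic field $K$. Suppose first that $p$ divides neither discriminant. The two orders agree away from $p$ and are both maximal at $p$, so $R=R'$ and $\ker\phi$ is an $R$-submodule of $E[p]\simeq R/pR$. Thus $\ker\phi=E[\fp]$ for a prime $\fp$ of $R$ of norm $p$, and $\fp\neq\overline{\fp}$ because $p$ is unramified in $K$. As $\ker\phi$ is stable under $G_F$, we get $K\subset F$. All endomorphisms of $E$ are then defined over $F$.

Choose $a\in\fp$ lying in neither $\fp^2$ nor $\overline{\fp}$. Then $[a]=\lambda\circ\phi$ with $\deg\lambda$ prime to $p$. By Lemma \ref{formal}(ii) and the product formula, $c([a])=1$. Lemma \ref{formal}(i) now gives $c(\phi)=1$, contrary to the hypothesis.

So one of $R$ and $R'$ has discriminant at least $p$ in absolute value. The field $F$ contains $j(E)$ and $j(E')$, so its degree is at least the class number of that order. This class number is $\gg_\epsilon p^{1/2-\epsilon}$, by Siegel's theorem \cite{Si} and the formula for the class number of an order \cite[Theorem 7.24]{Cox}.
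\end{proof}

\begin{thebibliography}{BKLS21}

\bibitem[BCS17]{BCS}
A.~Bourdon, P.~L.~Clark and J.~Stankewicz, \emph{Torsion points on CM elliptic curves over real number fields}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8457--8496.

\bibitem[BKLS19]{BKLS1}
M.~Bhargava, Z.~Klagsbrun, R.~J.~Lemke Oliver and A.~Shnidman, \emph{$3$-isogeny Selmer groups and ranks of abelian varieties in quadratic twist families over a number field}, Duke Math. J. \textbf{168} (2019), 2951--2989. Numbering as in arXiv:1709.09790.

\bibitem[BKLS21]{BKLS2}
M.~Bhargava, Z.~Klagsbrun, R.~J.~Lemke Oliver and A.~Shnidman, \emph{Elements of given order in Tate--Shafarevich groups of abelian varieties in quadratic twist families}, Algebra Number Theory \textbf{15} (2021), 627--655. Numbering as in arXiv:1904.00116.

\bibitem[Cas64]{Ca6}
J.~W.~S.~Cassels, \emph{Arithmetic on curves of genus 1. VI. The Tate--\v{S}afarevi\v{c} group can be arbitrarily large}, J. Reine Angew. Math. \textbf{214/215} (1964), 65--70.

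\bibitem[Cas65]{Ca8}
J.~W.~S.~Cassels, \emph{Arithmetic on curves of genus 1. VIII. On conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217} (1965), 180--199.

\bibitem[Cla05]{Cl}
P.~L.~Clark, \emph{The period-index problem in WC-groups I: elliptic curves}, J. Number Theory \textbf{114} (2005), 193--208.

\bibitem[Cox13]{Cox}
D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, second edition, Wiley, 2013.

\bibitem[CS10]{ClS}
P.~L.~Clark and S.~Sharif, \emph{Period, index and potential Sha}, Algebra Number Theory \textbf{4} (2010), 151--174.

\bibitem[Del01]{Del}
C.~Delaunay, \emph{Heuristics on Tate--Shafarevitch groups of elliptic curves defined over $\Q$}, Experiment. Math. \textbf{10} (2001), 191--196.

\bibitem[Fis01]{Fi}
T.~Fisher, \emph{Some examples of 5 and 7 descent for elliptic curves over $\Q$}, J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem[Gro80]{Gr}
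B.~H.~Gross, \emph{Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math. \textbf{776}, Springer, 1980.

\bibitem[Klo05]{Kl}
R.~Kloosterman, \emph{The $p$-part of Tate--Shafarevich groups of elliptic curves can be arbitrarily large}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 787--800.

\bibitem[Kra83]{Kr}
K.~Kramer, \emph{A family of semistable elliptic curves with large Tate--Shafarevitch groups}, Proc. Amer. Math. Soc. \textbf{89} (1983), 379--386.

\bibitem[KS03]{KlS}
R.~Kloosterman and E.~F.~Schaefer, \emph{Selmer groups of elliptic curves that can be arbitrarily large}, J. Number Theory \textbf{99} (2003), 148--163.

\bibitem[Mat07]{Ma1}
K.~Matsuno, \emph{Construction of elliptic curves with large Iwasawa $\lambda$-invariants and large Tate--Shafarevich groups}, Manuscripta Math. \textbf{122} (2007), 289--304.

\bibitem[Mat09]{Ma2}
K.~Matsuno, \emph{Elliptic curves with large Tate--Shafarevich groups over a number field}, Math. Res. Lett. \textbf{16} (2009), 449--461.

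\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Grundlehren Math. Wiss. \textbf{323}, Springer, 2008.

\bibitem[Pre26]{FF}
\emph{Arbitrary finite subgroups of Tate--Shafarevich groups over function fields}, preprint, arXiv:2612.19829, 2026.

\bibitem[Sie35]{Si}
C.~L.~Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.

\bibitem[ST68]{ST}
J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

\end{thebibliography}

\end{document}
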